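# Alignment-free single-mode collection from nitrogen vacancy-centres with folded three-dimensional photonic wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nanodiamonds mixed into a photoresist have random positions and orientations, whereas efficient photon collectors are designed around one emitter location. We prove from Maxwell's equations that this alignment is unnecessary in a lossless medium. A weakly graded dielectric folds one light path $N$ times through a ball of radius $a$. For a broadband emitter anywhere in the ball, with any orientation, it delivers a fraction at least $1-12\max\{1,(\bar Ka)^2\}/N$ of the emission into one Gaussian mode, where $\bar K$ is the root-mean-square wavenumber. The index contrast needed vanishes as $1/N$. We also show that an $N$-pass collector needs of order $(\bar Ka)^2$ passes to be efficient. For nitrogen vacancy-centres spread over a ball of radius 1 µm, single-pass optics cannot exceed 2.3% on average, while the folded collector approaches 100%. The work is theoretical and holds for sufficiently large structures.

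---

Direct laser writing can join quantum emitters and optical interconnects in three dimensions (3D). Schell et al. [1] wrote resonators and waveguides in a resist containing nanodiamonds and routed single photons from nitrogen vacancy-centres (NV-centres) through them. Their emitters were placed by chance, and suitable ones had to be found afterwards. Shi et al. [2] later located the emitters first and wrote the waveguides around them. Here we give a 3D structure whose single-mode efficiency approaches unity for every position and orientation in a prescribed volume, over the whole emission band.

The best existing collectors rely on precise placement. Planar antennas gather 99% of the emission, but not into a fibre-compatible mode [3]. A reflector of titania and silver reaches a simulated 95.1% into a Gaussian mode for an in-plane dipole, with displacements of 25 nm examined [4]. A recent ray-optical design collimates the full solid angle from an emitter at its focus [5]. Photonic-crystal waveguides reach 98.4%, using a high-index semiconductor and a narrow band [6].

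The obstacle to a large working volume is the brightness theorem [7]. Emitters at different positions radiate different modes, which passive optics cannot merge. Our way around it draws on three known ideas: multipass cells fold a beam repeatedly through a sample [8], one channel can serve many resonances within a band [9], and directions can be encoded in spectra [10]. To our knowledge, no earlier work obtains near-unity single-mode collection uniformly over a volume many wavelengths across, or determines the number of passes this requires.

## Results

We set the vacuum speed of light to one. The medium is isotropic, non-magnetic, lossless and non-dispersive, with index $\nu(x/R)$. The function $\nu$ is the design and $R$ is its scale.

The emitter is a point dipole $p(t)d$ at $x_0$. Here $d$ is a real unit vector and $p\neq0$ is real, smooth and rapidly decreasing with all its derivatives. In bulk material of index $n$ its spectrum is $S(k)\propto k^4|\hat p(k)|^2$. Write $K=nk$, let $\langle\cdot\rangle$ denote the average with weight $S$, and put

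$$\bar K=\langle K^2\rangle^{1/2}=n\|\dddot p\|/\|\ddot p\|,\qquad \kappa=\max\{1,\bar Ka\}.$$

The output mode is a collimated beam with waist amplitude $w(\xi/R)$, where $\xi$ is the transverse coordinate. The profile $w\ge0$ is any prescribed normalised function, for example a Gaussian. Both polarisations are accepted, as in a single-mode fibre.

The efficiency $\beta(x_0,d)$ is the energy leaving in this mode divided by the total emitted energy. By Parseval's theorem it equals the golden-rule branching ratio of an emitter with bulk spectrum $S$. A lower bound for all $d$ also covers the two incoherent dipoles of an NV-centre.

**Theorem 1.** *Let $N=6m^2$ with an integer $m\ge2$. There is a smooth index $\nu(y)$, depending only on $n$, $N$ and $w$, which equals $n$ for $|y|\le1$ and outside a bounded set and satisfies*

$$|\ln(\nu/n)|\le110/N .$$

*For every $p$ and $a$, and all sufficiently large $R$,*

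$$\beta(x_0,d)\ \ge\ 1-\frac{12\kappa^2}{N}\qquad\text{for all } |x_0|\le a \text{ and all } d. \tag{1}$$

*The total emitted energy tends to its bulk value as $R\to\infty$.*

The structure has three kinds of element (see Methods).

The first is a set of *ports*. We divide the sphere of directions into $N$ small cells. Within one cell the emitted field is almost uniform, wherever the emitter sits in the ball. A graded-index port turns this uniform wave into a collimated beam of standard shape.

The second is a set of *wires*, each carrying the beam from one port to another. In 3D any pairing can be realised without crossings. One port ends in a loop that returns its beam, and one is left open as the output.

The third is the homogeneous central region. Light that enters it through a cell $A$ leaves through the opposite cell $-A$.

To assemble these elements, choose one cell from each opposite pair and call them $A_1,\dots,A_M$, with $M=N/2$. Join $-A_j$ to $A_{j+1}$ by a wire for $j<M$. Attach the loop to $-A_M$ and use $A_1$ as the output. Light then leaves the centre through the cells in the order

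$$-A_1\to-A_2\to\dots\to-A_M\to A_M\to\dots\to A_1\to\text{output}. \tag{2}$$

Every cell occurs exactly once. The emission into each cell joins this path and emerges in the same spatial mode, with its own delay. Position and orientation affect only the amplitudes and waveforms of the $N$ output pulses.

Next we ask how many passes are needed. A *pass* is an output pulse obtained from the bulk emission by a linear, time-invariant map of norm at most one. Passive optics that return no light to the emitter, such as an ideal $4\pi$ lens, provide one pass. An *$N$-pass collector* delivers $N$ such pulses separated in time. Let $\bar\beta$ be their total energy relative to the bulk emission, averaged uniformly over $|x_0|\le a$ and over $d$.

**Theorem 2.** *Every $N$-pass collector satisfies*

$$\bar\beta\le 3.1\,N\langle K^{-2}\rangle/a^2 . \tag{3}$$

*For every even $N$, a folded collector achieves $\bar\beta\ge\min\{1/2,\ N/(108\kappa^2)\}$.*

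For $\bar Ka\ge1$ and a band of fixed relative width, the optimal mean efficiency is therefore of order $\min\{1,N/(\bar Ka)^2\}$.

As an example, take $n=1.5$ and any spectrum within 600–800 nm, so that $11.78\le K\le15.71$ µm⁻¹. For $a=1$ µm, equation (3) limits single-pass optics to less than 2.3%. Equation (1) guarantees more than 95.1% at every position and orientation for $N=6\cdot101^2$, with $|\ln(\nu/n)|<0.002$. Larger $N$ gives any efficiency below one.

## Discussion

Within the lossless model, the folded collector exceeds the Gaussian-mode efficiency of Ref. [4] without metal, high index or emitter alignment. The wire lengths need no interferometric control, because different passes do not overlap in time. Index changes of a few $10^{-3}$ have been written by varying the exposure dose [11].

The brightness theorem is respected. At each frequency only two combinations of the emitted fields reach the output. Returning light modulates the emission rate on a fine spectral scale, and a broadband emitter averages over this modulation. The cost is that the photon is spread over $N$ time bins.

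The result has clear limits:

- It is an asymptotic theorem. We give no numerical value for $R$ and report no experiment or simulation.
- The loss per pass must be small compared with $1/N$. We do not claim that present photoresists allow this for micrometre volumes.
- Resist fluorescence, scattering by the nanodiamond and reabsorption by the emitter lie outside the model.
- Theorem 2 concerns $N$-pass collectors. It does not constrain structures that inhibit emission.

## Methods

**Pulses.** For $F=(E,H)$, the source-free Maxwell evolution is unitary in the norm

$$\|F\|^2=\int(\nu^2|E|^2+|H|^2)\,dx .$$

An error made at one stage therefore never grows later. A *pulse* with square-integrable transverse vector profile $g$ is one of the fields

$$E=\frac{g(t\mp nr,\omega)}{\sqrt{2n}\,r},\quad H=\pm n\,\omega\times E,\qquad\text{or}\qquad E=\frac{g(t-nz,\xi/R)}{\sqrt{2n}\,R},\quad H=n\,\hat z\times E .$$

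Here $x=r\omega$, and the time origin places the pulse on a given sphere or plane. Its norm tends to $\|g\|$. Below, $o(1)$ means an error that vanishes in norm as $R\to\infty$ with the design fixed.

All maps involved are uniformly bounded. Convergence on a dense set of profiles thus extends to all profiles. It is uniform on compact sets of profiles and survives any finite composition.

**Propagation along ray tubes.** We use geometrical optics with an error estimate.

*Lemma 1.* Let $\psi(y)$ be smooth, with $\nu=|\nabla\psi|>0$ near a compact tube of gradient lines ("rays") between two level surfaces. At both ends let $\nu=n$ and let the level surfaces be spheres or planes. Let $\mathcal T$ be the isometry that moves a profile along the rays, conserves power in each ray bundle, and transports the polarisation by

$$de/d\ell=-(e\cdot d\hat t/d\ell)\,\hat t, \tag{4}$$

where $\hat t$ is the ray direction and $\ell$ is arclength. In the time $R\,\Delta\psi$, the exact evolution takes a pulse $g$ to the pulse $\mathcal Tg$, up to $o(1)$. In the reverse direction it acts as $\mathcal T^{-1}$.

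*Proof.* Write Maxwell's equations as the symmetric system $B_0\partial_tF+\sum_jB_j\partial_{x_j}F=0$. Set

$$L=B_0-\sum_jB_j\,\partial_{y_j}\psi,\qquad \mathcal D=\sum_jB_j\partial_{y_j}.$$

Since $|\nabla\psi|=\nu$, the symmetric matrix $L$ has the two-dimensional kernel $\{(E,\nabla\psi\times E):E\perp\nabla\psi\}$. Try

$$F=R^{-1}F_0(y)\,h'(\tau)+R^{-2}F_1(y)\,h(\tau),\qquad\tau=t-R\psi(y),$$

with $h\in C_c^\infty$. The two leading orders vanish if $LF_0=0$ and $LF_1=-\mathcal DF_0$.

The second equation has a smooth solution when $\mathcal DF_0\perp\ker L$. This condition is the transport equation of geometrical optics, whose solution is power conservation together with (4) [12]. Choose $F_0$ smooth and supported away from the side wall of the tube.

The remaining residual is $R^{-3}(\mathcal DF_1)h$, supported in a volume $O(R^2)$. Its norm is $O(R^{-2})$. Duhamel's formula over a time $O(R)$ gives an error $O(1/R)$. Finite sums of such profiles are dense, because the functions $h'$ are dense in $L^2(\mathbb R)$. Replacing $\psi$ by $-\psi$ gives the reverse direction. ∎

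**Emission and passage through the centre.** First let $p$ have compact support. The field is the bulk dipole field until it reaches $r=R$. On reaching $r=R/4$ it is, up to $o(1)$ and a constant factor, the outgoing pulse

$$g(\tau,\omega)=\ddot p(\tau+n\,\omega\cdot x_0)\,d_\perp(\omega),\qquad d_\perp=d-(d\cdot\omega)\omega,\qquad \|g\|^2=\tfrac{8\pi}{3}\|\ddot p\|^2 . \tag{5}$$

Emission has ended by then, so the emitted energy has its bulk value.

For general $p$, write $p=\sum_jp_j$ with a smooth partition of unity on time intervals of fixed length. Each piece creates a field of norm at most $C\|p_j\|_{C^2}$, with $C$ independent of $R$. These bounds are summable, so both conclusions hold as $R\to\infty$. The profiles (5) form a compact set as $x_0$ and $d$ vary.

We use two standard facts about radiation fields in a homogeneous medium [13].

1. A radiating solution of finite energy converges in norm to an incoming pulse as $t\to-\infty$ and to an outgoing pulse as $t\to+\infty$. Their profiles satisfy $g_{\rm out}(\tau,\omega)=-g_{\rm in}(\tau,-\omega)$.
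2. A solution whose outgoing profile lies ahead of a given ball at some time vanishes in that ball at all later times.

An incoming pulse at $r=R/4$ thus becomes, after the time $nR/2$, the outgoing pulse $-g(\tau,-\omega)$ at $r=R/4$, up to $o(1)$. For compactly supported profiles its domain of influence stays within $r\le3R/4+O(1)$, where the medium is homogeneous.

**Cells and mode matching.** Divide each face of the cube $[-1,1]^3$ into $m^2$ equal squares and project them centrally onto the unit sphere. This gives $N$ geodesically convex cells in opposite pairs. Let $\omega_A$ be the image of the centre of the square, and let $\vartheta(\omega)$ be the angle between $\omega\in A$ and $\omega_A$.

The projection increases neither lengths nor areas. The mean squared distance from the centre of a square of side $s$ is $s^2/6$. Hence

$$\vartheta\le\frac{\sqrt2}{m},\qquad\int\vartheta^2\,d\omega\le24\cdot\frac{(2/m)^2}{6}=\frac{96}{N}. \tag{6}$$

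Shrink all squares slightly about their centres, by the same factor. The resulting cells $A'\subset A$ should omit a total solid angle of at most $1/N$.

For a vector $c\perp\omega_A$, let $c_A(\omega)$ be its parallel transport along great circles from $\omega_A$. A *uniform mode* of $A$ is a profile

$$|A'|^{-1/2}\,1_{A'}(\omega)\,c_A(\omega),$$

where $c$ may depend on $\tau$. The antipodal map preserves parallel transport. Passage through the centre therefore takes uniform modes of $A$ to uniform modes of $-A$. Let $\Pi$ be the orthogonal projection onto the uniform modes of all cells.

*Lemma 2.* The profile (5) satisfies $\|\Pi g\|^2\ge(1-11.6\,\kappa^2/N)\|g\|^2$.

*Proof.* Along a unit tangent $e$ to the sphere, the covariant derivative of $g$ is

$$n(e\cdot x_0)\,\dddot p\,d_\perp-(d\cdot\omega)\,\ddot p\,e .$$

Since $\int\ddot p\,\dddot p\,d\tau=0$, its squared norm in $L^2(d\tau)$ is at most

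$$\big[(\bar Ka)^2|d_\perp|^2+(d\cdot\omega)^2\big]\|\ddot p\|^2\le\kappa^2\|\ddot p\|^2 .$$

Integrating along a great circle shows that $g(\cdot,\omega)$ differs from the transport of $g(\cdot,\omega_A)$ by at most $\kappa\vartheta\|\ddot p\|$. On the omitted solid angle we use $\|g(\cdot,\omega)\|\le\|\ddot p\|$. By (5) and (6),

$$\frac{\|g-\Pi g\|^2}{\|g\|^2}\le\frac{3}{8\pi}\,\frac{96\kappa^2+1}{N}\le\frac{11.6\,\kappa^2}{N}.\qquad∎$$

**Ports.** From here on, lengths are in units of $R$. Each element is specified by a function $\psi$. We put $\nu=|\nabla\psi|$ on its tube and blend smoothly to $n$ in a thin surrounding layer.

A port consists of a collimator followed by a reshaper. Use coordinates $(\xi,z)$ with the $z$ axis along $\omega_A$, and let $\rho=|\xi|$.

*Collimator.* Choose a smooth concave $f$ with $f(z)=z$ for $z\le1$, $f'=0$ for $z\ge2$, and $|f''|\le2$. Prescribe the rays

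$$\xi=f(z)\,\xi_0,$$

where $(\xi_0,1)$ points into $A'$. Then $|\xi_0|\le\alpha:=\tan(\sqrt2/m)$. Since $f\le z$, the rays stay in the convex cone over $A'$. Different collimators are therefore disjoint.

Put $\mu=f'/f$. Let $\zeta(z,\rho)$ be the solution of $d\zeta/ds=\mu(\zeta)$, $\zeta|_{s=0}=z$, evaluated at $s=\rho^2/2$. The flow identity $\mu(\zeta)=\mu(z)\,\partial_z\zeta$ gives

$$\nabla\zeta=\partial_z\zeta\;\big(\mu(z)\,\xi,\ 1\big),\qquad\partial_z\zeta=\exp\int_0^{\rho^2/2}\mu'(\zeta(s))\,ds .$$

This gradient is tangent to the prescribed rays. Moreover $\zeta=|y|$ for $|y|\le1$, and $\zeta=z$ for $z\ge2$. We take $\psi=n\zeta$.

On the part of the tube with $|y|\ge1$ we have $z\ge\cos(1/\sqrt2)>0.76$, and hence $-3\le\mu'\le0$. Also $\rho\le2\alpha$ and $\rho\mu(z)\le\alpha$. It follows that

$$-6\alpha^2\le\ln(\nu/n)\le\alpha^2/2 .$$

For $m\ge2$ one has $6\alpha^2<106/N$, which leaves room for the blending.

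Each ray lies in a plane containing the axis. By (4), the polarisation components in and normal to that plane are preserved. A uniform mode thus becomes a plane pulse $v(\xi)\,c$, with $v\ge0$ and $\|v\|=1$.

*Reshaper.* Geometrical beam shaping and the deformation argument used here go back to Frieden and Moser [14]. Given a normalised non-negative target profile, choose a disc $D$ containing the support of $v$. Choose it large enough that $v$ and the target can be approximated in $L^2$, as closely as desired, by normalised smooth functions $v_0,v_1>0$ on $\bar D$.

Let $q_s$, $0\le s\le1$, be a smooth convex interpolation from $v_0^2$ to $v_1^2$ that is constant near both ends. Since $\int_D\partial_sq_s=0$, the Neumann problem

$$\nabla\cdot(q_s\nabla\sigma_s)=-\partial_sq_s\ \text{ in }D,\qquad\partial_\rho\sigma_s=0\ \text{ on }\partial D$$

has a smooth solution of zero mean. It vanishes for $s$ near $0$ and $1$. The flow of $\nabla\sigma_s$ carries $v_0^2$ to $v_1^2$. Extend $\sigma_s$ smoothly beyond $D$ and set

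$$\psi=n\big[z+\Lambda^{-1}\sigma_s(\xi)\big],\qquad s=(z-z_0)/\Lambda ,$$

with $z_0$ so large that this cylinder lies inside the cone over $A$.

The index is $n[1+O(\Lambda^{-2})]$. The rays obey $d\xi/ds=[1+O(\Lambda^{-2})]\nabla\sigma_s$, so the ray map converges in $C^1$ to the above flow as $\Lambda\to\infty$. The total turning of each ray is $O(1/\Lambda)$. By (4), so is its change of polarisation.

For any $\gamma>0$ we thus obtain a port that meets the index bound. Its map $\mathcal T_A$ takes each uniform mode to the target profile, with polarisation $c$ and relative error at most $\gamma$. By unitarity and Lemma 1, the reverse conversion has the same accuracy.

**Wires and end loop.** Let $\Gamma(\ell)$ be a smooth curve with a twist-free normal frame $e_1,e_2$ and curvature vector $\chi(\ell)$ in that frame [15]. In the coordinates $y=\Gamma(\ell)+\xi_1e_1+\xi_2e_2$, the metric is $(1-\chi\cdot\xi)^2d\ell^2+|d\xi|^2$. We take

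$$\psi=n\ell,\qquad\nu=\frac{n}{1-\chi\cdot\xi}.$$

The rays are the curves of constant $\xi$, and $e_1,e_2$ satisfy (4). A wire therefore preserves any rotationally symmetric profile and applies one orthogonal transformation to its polarisation. All wired ports are given the same compactly supported, rotationally symmetric target $w_0$. The output port has the target $w$.

For each pair of cells to be joined, choose a smooth arc outside the unit ball that starts and ends radially at their centres. In 3D these arcs can be chosen disjoint from each other and from the axes of the output and loop cells. Dilate all arcs by a large common factor and connect them to the ports along the axes. The tubes are then disjoint, and their curvature is as small as the index bound requires.

The loop port has the two-lobed target

$$[\,w_0(\xi-be_1)+w_0(\xi+be_1)\,]/\sqrt2 ,$$

with $b$ large enough to separate the two tubes. Join the lobes by one gently curved wire in the plane of $e_1$ and the axis. Place it in the cone of this cell, beyond all other wires. The lobes traverse it in opposite directions in equal times, and both undergo $(c_1,c_2)\mapsto(-c_1,c_2)$. The two-lobed beam therefore returns with its shape unchanged.

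**Output mode.** At frequency $k$, the output mode consists of the outgoing free fields with angular spectrum $\hat w(Rq)\,c$, projected transverse to the wavevector. Here $q$ is the transverse wavevector with $|q|<K$, and the waist is at the end of the output port.

Consider a plane pulse $w(\xi/R)\,c(\tau)$ at a distance $O(R)$ from that waist. Its transverse wavevectors are $O(1/R)$, so its diffraction phase $q^2z/2K$ is $O(1/R)$. It belongs to the mode up to $o(1)$. Once it has left a ball containing the structure, the second fact on radiation fields shows that it never returns, again up to $o(1)$.

**Proof of Theorem 1.** Normalise $\|g\|=1$ and write $\Pi g=\sum_Ag_A$ with $g_A$ a uniform mode of $A$. Follow each $g_A$ along the path (2).

Each step consists of a port, a wire or the loop, a reversed port, and the centre. It takes a uniform mode to a uniform mode of the next cell, with relative error at most $2\gamma+o(1)$. After at most $N-1$ steps and the output port, $g_A$ is in the output mode with error at most $2N\gamma\|g_A\|+o(1)$.

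The exit times of different cells differ by positive multiples of $R$. The $N$ output pulses are therefore asymptotically orthogonal. By the Cauchy–Schwarz inequality, $\Pi g$ evolves to within $\delta\|\Pi g\|+o(1)$ of a field $G$ in the output mode, where

$$\|G\|=\|\Pi g\|,\qquad\delta=2N^{3/2}\gamma .$$

Choose $\gamma$ so that $\delta=1/(10N)$. This choice does not depend on $p$ or $a$.

The remainder $g-\Pi g$ need not be followed. By unitarity, the overlap of the full field with $G$ is at least $\|\Pi g\|^2-\delta\|\Pi g\|-o(1)$. Hence $\sqrt\beta\ge\|\Pi g\|-\delta-o(1)$. Lemma 2 now gives

$$\beta\ge1-\frac{11.6\,\kappa^2}{N}-\frac{0.2}{N}-o(1),$$

uniformly in $x_0$ and $d$. Since $\kappa\ge1$, this implies (1) for large $R$. ∎

## Number of passes

We first prove (3), which is a quantitative form of the brightness theorem [7]. At wavenumber $K$ the bulk emission has the far field

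$$u(\omega)=e^{-iK\omega\cdot x_0}\,d_\perp(\omega),\qquad\|u\|^2=8\pi/3 .$$

The amplitude of one pass in one polarisation is $\langle\eta,u\rangle$ for some tangential field $\eta$ with $\|\eta\|\le1$. It equals $d\cdot V(x_0)$, where

$$V(x)=\int\bar\eta(\omega)\,e^{-iK\omega\cdot x}\,d\omega .$$

Averaging its squared modulus over $d$ gives $|V|^2/3$. On the ball, $1\le e^{1/2}e^{-|x|^2/2a^2}$. Evaluating the Gaussian integral gives

$$\frac{3}{4\pi a^3}\int_{|x|\le a}|V|^2dx\le\frac{3e^{1/2}(2\pi)^{3/2}}{4\pi}\iint|\eta(\omega)||\eta(\omega')|\,e^{-K^2a^2(1-\omega\cdot\omega')}\,d\omega\,d\omega' .$$

The integral of this kernel over either variable is at most $2\pi/(Ka)^2$. By Schur's test, the double integral has the same bound. Summing over two polarisations and dividing by $\|u\|^2$, one pass collects on average at most

$$\frac{3e^{1/2}(2\pi)^{3/2}}{8\pi\,(Ka)^2}<\frac{3.1}{(Ka)^2}.$$

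Averaging over the spectrum and adding the $N$ passes proves (3).

For the lower bound, take $m=\lceil2\kappa\rceil$ and $N'=6m^2$, so that $24\kappa^2\le N'\le54\kappa^2$. By Lemma 2, the uniform modes of these $N'$ cells carry more than $0.51$ of the emission.

If $N\le N'$, keep the $N/2$ opposite pairs with the largest mean share and build the path (2) through them alone. Their mean share exceeds $0.51\,N/N'$. For small $\gamma$ and large $R$, the argument for Theorem 1 shows that their $N$ pulses deliver

$$\bar\beta\ge\frac{N}{2N'}\ge\frac{N}{108\kappa^2}.$$

If $N>N'$, using all $N'$ cells gives $\bar\beta\ge1/2$ with fewer than $N$ passes. This proves Theorem 2. ∎
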